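\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\e}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\p}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tF}{\tilde F}
\newcommand{\fr}[2]{\frac{#1}{#2}}
\DeclareMathOperator{\id}{id}
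\DeclareMathOperator{\Rc}{Rc}

\begin{document}

\title[Inverse curvature flows in warped products]{A short proof of long-time existence and umbilicity for inverse curvature flows in warped products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K55, 53C21, 53E10}
\keywords{Inverse curvature flows, Warped products, Maximum principle}

\begin{abstract}
Scheuer's theorem on expanding flows of graphs in Riemannian warped products is proved by comparison arguments for one linear operator on the fibre, the linearisation of the graph equation. The ambient curvature tensor and the evolution of the Weingarten operator are not used. The argument also removes all conditions on the fibre from the long-time existence and improves the umbilicity rate for powers $p<1$.
\end{abstract}
\maketitle

\section{Introduction}

We consider closed hypersurfaces $M_t=x(t,M)$ of dimension $n\geq2$ which move by
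\begin{equation}\label{flow}
\dot x=\fr{1}{F^p}\nu,\qquad 0<p\leq1,
\end{equation}
in a warped product
\begin{equation}\label{N}
N=(R_0,\infty)\times\cS_0,\qquad \bar g=dr^2+\vt^2(r)\s,\qquad \vt>0,\quad\vt'>0,\quad\vt''\geq0.
\end{equation}
The fibre $(\cS_0,\s)$ is a closed Riemannian manifold, $\vt$ is smooth, $\nu$ is the unit normal with $\bar g(\nu,\partial_r)>0$, and $F$ depends on the Weingarten operator $\cW$. The following two assumptions are those of Scheuer \cite{Sch19}. The second one enters only in the asymptotics.

\begin{assum}\label{AF}
$F=f(\ka_1,\dots,\ka_n)$, where the $\ka_i$ are the principal curvatures and the domain of $f$ is an open, convex, symmetric cone $\G\subset\R^n$ which contains the positive cone. The function $f$ is smooth, positive, symmetric, strictly monotone, concave and homogeneous of degree one. It vanishes on $\partial\G$ and $f(1,\dots,1)=n$.
\end{assum}

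\begin{assum}\label{AN}
For large $r$ the quotient $\vt''\vt/\vt'^2$ is bounded above, and so is $\vt'''\vt/(\vt'\vt'')$ on the set where $\vt''>0$.
\end{assum}

Our purpose is a short proof of the following result, which contains \cite[Thm.~1.3]{Sch19}.

\begin{thm}\label{main}
Let $N$ be as in \eqref{N}, let $0<p\leq1$ and let $F$ satisfy Assumption \ref{AF}. Suppose $x_0\colon M\hookrightarrow N$ parametrises a smooth graph over $\cS_0$ with principal curvatures in $\G$.
\begin{enumerate}[(i)]
\item The flow \eqref{flow} with $x(0,\cdot)=x_0$ has a unique smooth solution on $[0,\infty)\times M$, and every $M_t$ is a graph over $\cS_0$.
\item Suppose that $\s$ has non-negative sectional curvature and that
\begin{enumerate}[(A)]
\item Assumption \ref{AN} holds;
\item if $p=1$ and $\vt'$ is bounded, then $\s$ has positive Ricci curvature;
\item if $p=1$ and $\vt'$ is unbounded, then $\liminf_{r\to\infty}\vt''\vt/\vt'^2>0$.
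\end{enumerate}
Then there are $c,\al>0$ such that at every point of $M_t$
\begin{equation}\label{umb}
\Big|\cW-\fr{\vt'}{\vt}\id\Big|\leq c\,\fr{\vt'^{1-2p}}{\vt}\cdot
\begin{cases}
\vt^{-\fr{2p(1-p)}{1+p}},& p<1,\\
1+t,& p=1,\ \vt'\text{ unbounded},\\
e^{-\al t},& p=1,\ \vt'\text{ bounded}.
\end{cases}
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}[(i)]
\item In \cite{Sch19} the first statement requires that $\s$ has non-negative sectional curvature or that $F=nH_{k+1}/H_k$ is a quotient of normalised elementary symmetric polynomials. The latter condition is also part of (B) there. We need none of these restrictions.
\item The rate in \cite{Sch19} is $\vt'^{1-p(p+1)}/\vt$, with the same time factors for $p=1$. (We write $1+t$ for $t$ to include small times.) It follows from \eqref{umb}, since $2p\geq p(p+1)$ and since $\vt$ and $\vt'$ have positive lower bounds along the flow.
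\item Assumption \ref{AN} controls $\vt'''$ only from above, and we use no more than that. Under a two-sided bound as in \cite{Sch17}, Lemma \ref{smooth} can be skipped.
\end{enumerate}
\end{rem}

Inverse curvature flows are an established tool for proving geometric inequalities, see for example \cite{BHW,GL,HI}, and such applications rest on existence and convergence results. For starshaped hypersurfaces of $\R^{n+1}$ and $p=1$ these are due to Gerhardt \cite{Ger90} and Urbas \cite{Urb}. The hyperbolic space was treated in \cite{Ger11}, other powers in \cite{Ger14,Sch15}, and the anti-de Sitter--Schwarzschild manifold in \cite{BHW,CM,Lu}. For the inverse mean curvature flow in more general warped products see \cite{Mul,Sch17,Zhou}.

The closest work, and the only earlier proof in this generality that I know of, is \cite{Sch19}. It is based on the evolution of $\cW$, which involves the curvature tensor of $N$ and its derivative. The rates are reached there by alternately improving estimates for the gradient, the speed and the curvature.

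We work throughout with the scalar equation for a graph function $\p$ on $\cS_0$ and its linearisation $\cL+V$. With $v^2=1+|D\p|^2$, and in the setting of part (ii), the proof is summarised in the following table.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}
\hline
Function & Relation to $\cL+V$\\ \hline
$\dot\p$ & positive solution\\ \hline
$|D\p|$ & subsolution\\ \hline
$\mu$, the largest eigenvalue of $-D^2\p$ & subsolution up to terms with a factor $|D\p|$\\ \hline
$\vt'/v$ & strict supersolution for large $t$, except in case (B)\\ \hline
\end{tabular}
\end{center}

\noindent The first two rows give $|D\p|\leq c\dot\p$, so the decay of the gradient is inherited from the speed. The speed is estimated by one radial barrier. Finally $\mu$ is compared with a geometric mean of $\vt'/v$ and $\dot\p$, which gives the rate in one step.

Several ingredients are borrowed. The function $\p$ and the maximum principle for $|D\p|$ and $\dot\p$ are used in \cite{BHW,Ger90,Ger11,Sch19,Urb}. Touching an eigenvalue by a smooth function is as in \cite{BCD}, and turning the eigenframe at a free rate is the idea behind Andrews' tensor maximum principle \cite{And}. The exponential weight in Proposition \ref{C2} has counterparts in \cite{Ger11,Sch19}, and sorting indices by the size of the eigenvalue is familiar from \cite{SUW}. From \cite{Sch19} we take the use of $F\leq H$ for the lower curvature bound and the interpolation argument in case (B). The analytic results we quote are short-time existence and the regularity theory of uniformly parabolic equations.

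Section \ref{prelim} contains the evolution equations. The two parts of Theorem \ref{main} are proved in Sections \ref{LTE} and \ref{asym}.

\section{Preliminaries}\label{prelim}

\subsection{Notation and conventions}
We may assume that $\cS_0$ is connected. The symbols $D$, $\langle\cdot,\cdot\rangle$ and $|\cdot|$ refer to $\s$, and
\[
R(X,Y)=D_XD_Y-D_YD_X-D_{[X,Y]},\qquad K(X,Y)=\langle R(X,Y)Y,X\rangle .
\]
Indices on functions, and indices after a comma on tensors, denote $D$-derivatives. Constants $c$ may change from line to line and depend on $N$, $F$, $p$ and $M_0$.

\subsubsection*{Graphs in warped products}
Let $M_t$ be the graph of $u(t,\cdot)$, let $r_0=\min u(0,\cdot)$ and put
\[
\p=\int_{r_0}^u\fr{ds}{\vt(s)},\qquad v^2=1+|D\p|^2,\qquad g=\s+d\p\otimes d\p,\qquad b=-D^2\p .
\]
We also use the radial functions
\[
\rho=\log\vt,\qquad\la=\vt',\qquad q=\fr{\vt''\vt}{\vt'^2}\geq0,
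\]
evaluated at $r=u$. A function of $r$ can be regarded as a function of $\p$ or of $\rho$, and we indicate the corresponding derivatives by these subscripts:
\begin{equation}\label{radial}
\rho_\p=\la,\qquad\la_\p=q\la^2,\qquad\fr{\la_{\p\p}}{\la^3}=q_\rho+2q^2=q+\fr{\vt'''\vt^2}{\vt'^3}.
\end{equation}

Let $b_1\leq\dots\leq b_n=\mu$ be the eigenvalues of $b$ with respect to $g$. The principal curvatures of the graph are
\begin{equation}\label{kappa}
\ka_i=\fr{\la+b_i}{v\vt},
\end{equation}
see e.g.\ \cite[Sec.~2.1]{Zhou}. Up to tangential diffeomorphisms, \eqref{flow} is equivalent to $\partial_tu=vF^{-p}$, that is, to
\begin{equation}\label{scalar}
\dot\p\,\tF^p=v^{1+p}\vt^{p-1},\qquad \tF=f(\la+b_1,\dots,\la+b_n).
\end{equation}
From now on a dot is the time derivative at a fixed point of $\cS_0$. Equation \eqref{scalar} is parabolic and has a unique smooth solution on a maximal interval $[0,T^*)$, cf.\ \cite[Sec.~2.5, 2.6]{Ger06}.

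At a given point we always use a $g$-orthonormal basis $(e_i)$ in which $b_{ij}=b_i\de_{ij}$. Then $|e_i|\leq1$ and $\sum\p_k^2=1-v^{-2}\leq|D\p|^2$. From $\s^{-1}=g^{-1}+v^{-2}D\p\otimes D\p$ we get
\begin{equation}\label{frame}
D\p=v^2\sum\p_ke_k,\qquad v_k=-vb_k\p_k,\qquad|D_{e_k}D\p|^2=b_k^2(1+v^2\p_k^2).
\end{equation}
Sums are always written out. Furthermore
\begin{equation}\label{codazzi}
g_{ij,k}=-b_{ik}\p_j-b_{jk}\p_i,\qquad(D_Xb)(Y,Z)-(D_Yb)(X,Z)=d\p(R(X,Y)Z).
\end{equation}

\subsection{Curvature functions}
Let $f_k>0$ be the partial derivatives of $f$ at $(\la+b_i)$ and put
\[
A_k=\fr{pf_k}{\tF},\qquad A=\sum A_k.
\]
Concavity, homogeneity and the normalisation of $f$ give $f(\ka)\leq\sum\ka_i$ and $\sum f_k\geq n$. Together with Euler's relation this means
\begin{equation}\label{F}
0<\tF\leq n\la+\sum b_k,\qquad A\geq\fr{pn}{\tF},\qquad\sum A_k(\la+b_k)=p.
\end{equation}
In particular
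\begin{equation}\label{onesided}
|b_k|\leq n(\la+\max(\mu,0)).
\end{equation}
By Schur's theorem, the diagonal of a symmetric matrix $B$ is a convex combination of the permutations of its vector of eigenvalues. If that vector lies in $\G$, it follows that
\begin{equation}\label{schur}
F(B)\leq f(B_{11},\dots,B_{nn}).
\end{equation}

\subsection{Evolution equations}
For a function $z$ let $Q_kz=z_{kk}+2b_k\p_kz_k$ and
\[
\cL z=\fr{\dot z}{\dot\p}-(1+p)\sum\p_kz_k-\sum A_kQ_kz,\qquad V=(1-p)\la+A\la_\p\geq0.
\]
The operator $\cL$ is parabolic, does not depend on the choice of $(e_i)$, and satisfies
\begin{equation}\label{chain}
\cL\,\Phi(z)=\Phi'\cL z-\Phi''\sum A_kz_k^2.
\end{equation}

\begin{lemma}\label{first}
Along \eqref{scalar} we have
\begin{align}
(\cL+V)\dot\p&=0,\label{Ldot}\\
\tfrac12\cL|D\p|^2+V|D\p|^2&=-\sum A_k\big(|D_{e_k}D\p|^2+K(e_k,D\p)\big),\label{Lgrad}\\
\cL\log v+v^{-2}V|D\p|^2&=\sum A_kb_k^2\p_k^2-v^{-2}\sum A_k\big(b_k^2+K(e_k,D\p)\big),\label{Lv}\\
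\cL\p&=(1+p)v^{-2}-\la A-2\sum A_kb_k\p_k^2.\label{Lphi}
\end{align}
For a positive radial function $\chi$ with $\al=-(\log\chi)_\p$,
\begin{equation}\label{Lchi}
\fr{\cL\chi}{\chi}=\al\Big(\la A-\fr{1+p}{v^2}\Big)+\sum A_k\p_k^2(2\al b_k-\al^2+\al_\p).
\end{equation}
\end{lemma}

\begin{proof}
If $\partial$ is the time derivative or a covariant derivative, the logarithm of \eqref{scalar} gives
\[
\fr{\partial\dot\p}{\dot\p}+V\partial\p+\sum A_k\big((\partial b)_{kk}-b_k(\partial g)_{kk}\big)=(1+p)\fr{\partial v}{v}.
\]
For $\partial=\partial_t$ the bracket equals $-Q_k\dot\p$ and $\partial v/v=\sum\p_k\dot\p_k$, so we get \eqref{Ldot}. For $\partial=D_{D\p}$ put $z=\fr12|D\p|^2$. By \eqref{codazzi} the bracket equals $-Q_kz+|D_{e_k}D\p|^2+K(e_k,D\p)$, and $\partial v/v=\sum\p_kz_k$. This is \eqref{Lgrad}, and \eqref{Lv} follows from \eqref{frame} and \eqref{chain}. Inserting $\p_{kk}=-b_k$ and $\sum A_kb_k=p-\la A$ into the definition of $\cL$ gives \eqref{Lphi}, and then \eqref{chain} gives \eqref{Lchi}.
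\end{proof}

We say that a smooth function $\psi$ \emph{touches} a continuous function $z$ at $(t_0,y_0)$, $t_0>0$, if $z\leq\psi$ near this point for $t\leq t_0$, with equality at the point. If $z$ is smooth, then $\cL\psi\leq\cL z$ there. An inequality $z<\psi$ which holds at some time persists unless $\psi$ touches $z$ later.

The next lemma is the only place where we compute second derivatives of the equation.

\begin{lemma}\label{key}
Let $\psi$ touch $\mu$ at a point where $\mu\geq0$. Then at that point, for all $\tau_1,\dots,\tau_{n-1}\in\R$,
\begin{equation}\label{Lmu}
\begin{split}
(\cL+V)\psi\leq{}&-\fr{1+p}{v^2}\big(\mu^2+K(e_n,D\p)\big)+\big(2V\mu+(1-p)\la_\p+A\la_{\p\p}\big)\p_n^2\\
&+\sum_{k<n}A_k\big(c(1+|\tau_k|)|D\p|-2(\mu-b_k)K(e_k,e_n)\big)\\
&+\sum_{k<n}A_k\big(4\tau_k(\psi_k+\mu b_k\p_k)+2\tau_k^2(\mu-b_k)\big),
\end{split}
\end{equation}
where $c$ depends only on $\s$.
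\end{lemma}

\begin{proof}
Extend $(e_i)$, independently of $t$, by $\s$-parallel transport along the $\s$-geodesics from the point, and put $\be^i=b_{ii}/g_{ii}$. Since $\be^n\leq\mu$, the function $\psi$ touches $\be^n$. Thus
\begin{equation}\label{touch}
\dot\psi\leq\dot\be^n=-Q_n\dot\p,\qquad\psi_k=b_{nn,k}+2\mu^2\p_n\de_{kn},\qquad Q_k\be^n\leq Q_k\psi.
\end{equation}

\emph{Step 1: Commuting derivatives.} For $i\neq k$, \eqref{codazzi} gives $g_{ii,k}=0$ and $g_{ii,kk}=-2\p_ib_{ik,k}$, so
\[
Q_k\be^i=b_{ii,kk}+2b_i\p_ib_{ik,k}+2b_k\p_kb_{ii,k}.
\]
Fix $k<n$ and put $X=R(e_n,e_k)e_k$, $Y=R(e_k,e_n)e_n$. By \eqref{codazzi},
\begin{equation}\label{cod2}
b_{kk,n}-b_{kn,k}=d\p(X),\qquad b_{nn,k}-b_{kn,n}=d\p(Y).
\end{equation}
Differentiate these identities and use the Ricci identity $b_{kn,kn}-b_{kn,nk}=b(e_k,Y)-b(e_n,X)$. We obtain
\[
b_{kk,nn}-b_{nn,kk}\leq2b(e_k,Y)-2b(e_n,X)+c|D\p|,
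\]
where the last term accounts for $DR$. Since $b(e_i,\cdot)=b_ig(e_i,\cdot)$,
\[
b(e_k,Y)=b_k\big(K(e_k,e_n)+\p_kd\p(Y)\big),\qquad b(e_n,X)=\mu\big(K(e_k,e_n)+\p_nd\p(X)\big).
\]
Therefore
\begin{equation}\label{comm}
\begin{split}
Q_n\be^k-Q_k\be^n&=b_{kk,nn}-b_{nn,kk}-2b_k\p_kd\p(Y)+2\mu\p_nd\p(X)\\
&\leq-2(\mu-b_k)K(e_k,e_n)+c|D\p|.
\end{split}
\end{equation}

\emph{Step 2: Concavity.} Along the geodesic $s\mapsto\exp(se_n)$ put $\tilde e_k=e_k+s\tau_ke_n$ for $k<n$. Let $(E_i)$ be the $g$-orthonormal frame obtained from $\tilde e_1,\dots,\tilde e_{n-1},e_n$ by the Gram--Schmidt process. For $k\neq l$ we have $g(\tilde e_k,\tilde e_l)=O(s^2)$ and $b(\tilde e_k,\tilde e_l)=O(s)$. Using also $g_{kn,n}=-\mu\p_k$, we find for $k<n$
\begin{align*}
b(E_k,E_k)&=\fr{b(\tilde e_k,\tilde e_k)}{g(\tilde e_k,\tilde e_k)}+O(s^3)=\be^k+\fr{s^2}{2}T_k+O(s^3),\\
T_k&=4\tau_k(b_{kn,n}+\mu b_k\p_k)+2\tau_k^2(\mu-b_k).
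\end{align*}
Moreover $b(E_n,E_n)\leq\mu\leq\psi$. By \eqref{schur} and monotonicity,
\[
\tF\leq f\big(\la+b(E_1,E_1),\dots,\la+b(E_{n-1},E_{n-1}),\la+\psi\big),
\]
with equality at $s=0$. Hence the first derivatives of the two sides agree there and the second derivatives are ordered. As $f$ is concave,
\begin{equation}\label{conc}
p\fr{Q_n\tF}{\tF}\leq AQ_n\la+\sum_{k<n}A_k(Q_n\be^k+T_k)+A_nQ_n\psi.
\end{equation}

\emph{Step 3: The equation.} By \eqref{scalar}, $\log\dot\p+p\log\tF=(1+p)\log v-(1-p)\rho$. The Cauchy--Schwarz inequality, \eqref{frame} and $\mu\geq0$ give
\[
(\log\dot\p)_n^2+p(\log\tF)_n^2\geq\fr{\big((1+p)\mu+(1-p)\la\big)^2\p_n^2}{1+p}\geq(1+p)(\log v)_n^2.
\]
So if we apply $Q_n$ to the equation, the squares of first derivatives can be discarded:
\begin{equation}\label{twice}
\fr{\dot\psi}{\dot\p}\leq-\fr{Q_n\dot\p}{\dot\p}\leq p\fr{Q_n\tF}{\tF}-(1+p)\fr{Q_nv}{v}+(1-p)Q_n\rho.
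\end{equation}
By \eqref{frame}, $vv_{nn}=\mu^2-v^2\sum\p_kb_{kn,n}$. By \eqref{touch} and \eqref{cod2}, for all $k$,
\[
b_{kn,n}=\psi_k-2\mu^2\p_n\de_{kn}-d\p(R(e_k,e_n)e_n).
\]
It follows that
\[
\fr{Q_nv}{v}=\fr{\mu^2+K(e_n,D\p)}{v^2}-\sum\p_k\psi_k.
\]
Finally, $Q_n\p=2\mu\p_n^2-\mu$ gives
\[
(1-p)Q_n\rho+AQ_n\la=-V\mu+\big(2V\mu+(1-p)\la_\p+A\la_{\p\p}\big)\p_n^2.
\]
Insert \eqref{conc}, \eqref{comm}, $Q_k\be^n\leq Q_k\psi$ and the last three identities into \eqref{twice} to obtain \eqref{Lmu}.
\end{proof}

\section{Long-time existence}\label{LTE}

In this section $\s$ is arbitrary and Assumption \ref{AN} is not imposed.

\subsection{Barriers}
Since $\dot\p>0$, we have $u\geq r_0$, $\p\geq0$ and $\la\geq\la_0:=\vt'(r_0)>0$. The slices $\{r=\mathrm{const}\}$ move by $\dot r=(\vt/(n\vt'))^p$. The right hand side is positive and grows at most linearly, because $(\vt/\vt')'\leq1$. Thus these solutions exist for all times and tend to infinity. By comparison with them, $u$ is bounded on bounded time intervals, and $\min u(t,\cdot)\to\infty$ if $T^*=\infty$.

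\subsection{Gradient estimates}

\begin{lemma}\label{C1}
We have $\dot\p\leq c$ and $\log v\leq c(1+t)$. If $K\geq0$, then
\begin{equation}\label{gradspeed}
|D\p|\leq c\dot\p.
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{Ldot} and $V\geq0$. Let $\al>0$ be constant. At a spatial maximum of $z=\log v+\al\p$ we have $b_k\p_k=\al\p_k$ for all $k$. Hence \eqref{Lv} and \eqref{Lphi} give
\[
\fr{\dot z}{\dot\p}\leq\cL z\leq2\al+(c-\al\la_0)A-\al^2\sum A_k\p_k^2\leq2\al
\]
if $\al$ is large. So $\max z$ grows at most linearly.

If $K\geq0$, then \eqref{Lgrad}, \eqref{chain} and Kato's inequality give $(\cL+V)|D\p|\leq0$ where $D\p\neq0$. By \eqref{Ldot} and the maximum principle, $|D\p|-c\dot\p$ stays non-positive if it is so initially.
\end{proof}

\subsection{Curvature estimates}
The following proposition allows $T^*=\infty$, so that it also serves for case (B).

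\begin{prop}\label{C2}
Suppose that $v$, $\vt^{1-p}$, $\la$, $\la_\p$ and $\la_{\p\p}$ are bounded above on $[0,T^*)\times\cS_0$. Then $(\la+b_i)$ stays in a compact subset of $\G$, and $D^2\p(t,\cdot)$ is bounded in $C^\theta(\cS_0)$ for some $\theta>0$, uniformly in $t$.
\end{prop}

\begin{proof}
Here constants may depend on the assumed bounds. Let $\al\geq1$ be constant, let $T<T^*$, and let $C$ be the maximum of $\mu e^{\al\p}$ on $[0,T]\times\cS_0$, attained at $(t_0,y_0)$. Suppose that $t_0>0$ and $\mu\geq\al$ there. Then $\psi=Ce^{-\al\p}$ touches $\mu$, and $\psi_k=-\al\mu\p_k$. Divide \eqref{Lmu} by $\mu$ and use \eqref{Lchi} and \eqref{onesided}. For $|\tau_k|\leq\al$, and with $\tau_n=0$, we get
\[
\fr{\mu}{v^2}+\al\la_0A+\sum A_kP_k\leq2\al+c(1+A),
\]
where $c$ is independent of $\al$ and $T$, and
\[
P_k=(2\al b_k-\al^2)\p_k^2+4\tau_k(\al-b_k)\p_k-2\tau_k^2\Big(1-\fr{b_k}{\mu}\Big).
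\]
If $2b_k\geq\al$, which includes $k=n$, then $\tau_k=0$ gives $P_k\geq0$. Otherwise $\tau_k=\al\p_k$ gives
\[
P_k=\al\p_k^2\Big(\al-2b_k\Big(1-\fr{\al}{\mu}\Big)\Big)\geq0.
\]
Fix $\al$ with $\al\la_0\geq c$. Then $\mu(t_0,y_0)$ is bounded independently of $T$, and this is also true if $t_0=0$ or $\mu(t_0,y_0)<\al$. Since $\p$ increases in time and $D\p$ is bounded,
\[
\mu(T,\cdot)\leq c\exp\big(\al\max\p(T,\cdot)-\al\min\p(T,\cdot)\big)\leq c.
\]
By \eqref{onesided} all $b_i$ are bounded, and $\tF\geq c^{-1}$ by \eqref{scalar} and Lemma \ref{C1}. As $f$ vanishes on $\partial\G$, the first claim follows.

For the second claim we use the Evans--Krylov estimate in the following form \cite{Wang}, compare also \cite[Sec.~5]{Chu}. Let $\dot z=G(t,y,\partial^2z)$ in a parabolic cylinder, where $G(t,y,B)$ is uniformly elliptic and convex in $B$, and has H\"older norm at most $c(1+|B|)$ in $(t,y)$. Then, for some $\theta>0$, the parabolic $C^{2,\theta}$-norm of $z$ on a smaller cylinder is bounded in terms of these data and $\sup|z|$.

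Replace the convex function $F^{-p}$ on symmetric matrices by the supremum of its tangent planes over the compact set just found. Regard $v$, $g$, $D\p$, $\la$ and $\vt^{p-1}$ as given functions of $(t,y)$. They are uniformly H\"older continuous, because $\dot\p$, $D\p$, $D^2\p$, $\la$ and $\la_\p$ are bounded. In local coordinates \eqref{scalar} now has the required form on cylinders of a fixed size, where $z$ is $\p$ minus its value at the centre.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
If $T^*<\infty$, then $u$ and $v$ are bounded and Proposition \ref{C2} applies. Starting from the parabolic $C^{2,\theta}$-bound, Schauder theory bounds all derivatives of $\p$. So $\p$ extends smoothly to $t=T^*$, with principal curvatures in $\G$, and can be continued. This contradicts the maximality of $T^*$.
\end{proof}

\section{Asymptotics}\label{asym}

From now on the hypotheses of Theorem \ref{main} (ii) hold, and it suffices to consider large times. By Lemma \ref{C1}, $v$ is bounded. Since $\vt''\geq0$, every zero of $\vt''$ is a zero of $\vt'''$. Hence Assumption \ref{AN} and \eqref{radial} imply
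\begin{equation}\label{q}
0\leq q\leq c,\qquad q_\rho\leq c,\qquad\la_\p\leq c\la^2,\qquad\la_{\p\p}\leq c\la^3\qquad\text{for }r\geq r_0.
\end{equation}
We leave the case in which $p=1$ and $\vt'$ is bounded to the very end. In all other cases
\begin{equation}\label{gap}
1-p+q\geq c^{-1}\quad\text{for large }r,
\end{equation}
and we assume this in the lemmata below.

\subsection{Global bounds}

\begin{lemma}\label{super}
The functions $\dot\p$ and $|D\p|$ tend to zero uniformly. There is $\eta>0$ such that $\La=\la/v$ satisfies, for large $t$,
\[
(\cL+V)\La\geq\eta\la(1+\la A)\La.
\]
\end{lemma}

\begin{proof}
For $p<1$ we have $V\geq(1-p)\la_0$. For $p=1$, \eqref{F} gives $V\geq nq\la^2\dot\p/v^2$. In both cases $V\geq c^{-1}\dot\p$ for large $t$. By \eqref{Ldot}, $z=\max\dot\p(t,\cdot)$ then satisfies $\dot z\leq-c^{-1}z^3$ almost everywhere. With \eqref{gradspeed} this proves the first claim.

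We have $(\log\la)_\p=q\la$, $(\log\la)_{\p\p}\leq c\la^2$ and $(\log\La)_k=(q\la+b_k)\p_k$. Therefore \eqref{chain}, \eqref{Lv} and \eqref{Lphi} give
\[
\fr{(\cL+V)\La}{\La}\geq\Big(1-p+\fr{1+p}{v^2}q\Big)\la+\fr1{v^2}\sum A_kb_k^2-c|D\p|^2\sum A_k(\la^2+b_k^2).
\]
From $\la^2\leq b_k^2+2\la(\la+b_k)$ and \eqref{F} we get $\la^2A\leq\sum A_kb_k^2+2\la$. So by \eqref{gap} the right hand side is at least $(c^{-1}-c|D\p|^2)(\la+\sum A_kb_k^2)$, and the second factor is at least $\fr13\la(1+\la A)$.
\end{proof}

\begin{lemma}\label{bounded}
We have $|b_i|\leq c\la$.
\end{lemma}

\begin{proof}
Whenever a positive $\psi$ touches $\mu$, Lemma \ref{key} with $\tau_k=0$, together with $K\geq0$, $\la\geq\la_0$ and \eqref{q}, gives
\begin{equation}\label{Lmu2}
(\cL+V)\psi\leq c\la(1+\la A)\big((\la+\mu)|D\p|^2+|D\p|\big).
\end{equation}
Take $\psi=C\La$ with $C\geq\sup v$. At a touching point $\mu\geq\la\geq\la_0$, so Lemma \ref{super} yields $\eta\leq c|D\p|$ with $c$ independent of $C$. This is impossible after some time $t_1$. Choose $C$ so large that $\mu<C\La$ at time $t_1$. Then this inequality persists, and \eqref{onesided} completes the proof.
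\end{proof}

\subsection{Decay}
Define the radial functions
\[
\e=\vt^{p-1}(n\la)^{-p},\qquad\Theta=\vt^{p-1}\la^{-1-p}.
\]
The first is the value of $\dot\p$ for a slice, and it decreases to zero by \eqref{gap}. Equation \eqref{scalar} reads
\begin{equation}\label{ratio}
\fr{\tF}{n\la}=\Big(\fr{v^{1+p}\e}{\dot\p}\Big)^{1/p}.
\end{equation}
Let $\g$ be any number with
\[
0\leq\g\leq\fr{2p}{1+p},\qquad\g<1.
\]
\emph{All constants and starting times below are independent of $\g$.} Comparing exponents, we see that
\begin{equation}\label{exponents}
\e^2\leq c\Theta^\g.
\end{equation}

We want to compare $\dot\p$ with $\e$. Since $q_\rho$ is only bounded above, we first smooth $\la$ on a small scale $\de$.

\begin{lemma}\label{smooth}
Let $\de=\de(\rho)\in(0,1]$ be smooth and non-increasing for large $\rho$. For these $\rho$ there is a positive function $\hat\la(\rho)$ such that $\hat q=(\log\hat\la)_\rho$ satisfies
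\[
\inf_{[\rho,\infty)}q\leq\hat q\leq c,\qquad q\geq\hat q+\de|\hat q_\rho|-c\de,\qquad|\log(\hat\la/\la)|\leq c\de,
\]
with $c$ independent of $\de$.
\end{lemma}

\begin{proof}
For $s\geq\rho$ let $E(\rho,s)=\exp(-\int_\rho^s\de^{-1})\leq e^{-(s-\rho)/\de(\rho)}$ and put
\[
\hat q(\rho)=\int_\rho^\infty q(s)\fr{E(\rho,s)}{\de(s)}\,ds,\qquad\log\hat\la=\log\la+\de\hat q+\int_\rho^\infty\de_\rho\hat q\,ds.
\]
Then $\hat q$ is an average of $q$ over $[\rho,\infty)$, which gives the first and the third estimate. Differentiating, and then integrating by parts, we find
\[
\de\hat q_\rho=\hat q-q=\int_\rho^\infty q_\rho(s)E(\rho,s)\,ds\leq c\de.
\]
Thus $(\log\hat\la)_\rho=q+\de\hat q_\rho=\hat q$. Moreover $-\hat q_\rho\geq|\hat q_\rho|-2c$, which gives the second estimate.
\end{proof}

\begin{lemma}\label{speed}
For large $t$,
\begin{equation}\label{speedest}
\Big(\fr{\dot\p}{\e}\Big)^{1/p}\leq1+\fr{c}{1-\g}\Theta^\g.
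\end{equation}
In particular $|D\p|\leq c\dot\p\leq c\e$.
\end{lemma}

\begin{proof}
Suppose that $\de$ is as in Lemma \ref{smooth} and that $3|D\p|^2\leq\de$ after a large time $t_1$. Define $\hat\e$ and $\hat\Theta$ with $\hat\la$ in place of $\la$, and consider the barrier
\[
\chi=\hat\e\,(1+\omega)^p,\qquad\omega=\fr{C}{1-\g}\hat\Theta^\g.
\]
For large $C$ we have $\dot\p<\chi$ at time $t_1$. Put $w=\omega/(1+\omega)\in(0,1)$ and
\[
m=-(\log\hat\Theta)_\rho=1-p+(1+p)\hat q,\qquad a=-(\log\chi)_\rho=1-p+p\hat q+p\g mw.
\]
Then $c^{-1}\leq m\leq c$ and $0\leq a\leq c$. Since $w_\rho=-\g mw(1-w)$, also $|a_\rho|\leq3|\hat q_\rho|+c$. Up to \eqref{w}, no constant depends on $C$ or $\de$.

Suppose that $\chi$ touches $\dot\p$ after $t_1$. We use \eqref{Ldot}, then \eqref{Lchi} with $\al=a\la$ and $\al_\p=(a_\rho+aq)\la^2$, and then Lemmata \ref{bounded} and \ref{smooth}:
\begin{align*}
0\geq\fr{(\cL+V)\chi}{\la\chi}&\geq1-p-(1+p)a+\la A\big(a+q-|D\p|^2(|a_\rho|+c)\big)\\
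&\geq1-p-(1+p)a+\la A(a+\hat q-c\de)\\
&=-pm\big(1+(1+p)\g w\big)+\la A\big(m(1+p\g w)-c\de\big).
\end{align*}
By \eqref{F}, \eqref{ratio} and $\dot\p=\chi$,
\[
\fr{p}{\la A}\leq\fr{\tF}{n\la}=v^{\fr{1+p}{p}}\,\fr{\hat\la}{\la}\,(1-w)\leq1-w+c\de.
\]
Dividing the previous inequality by $m\la A$, we obtain
\[
1+p\g w\leq\big(1+(1+p)\g w\big)(1-w)+c_1\de
\]
for some $c_1\geq1$, that is,
\begin{equation}\label{w}
w\big(1-\g+(1+p)\g w\big)\leq c_1\de.
\end{equation}
The bracket is at least $\max(w,1-\g)$. Assume now in addition that
\[
\de\leq\fr{1}{4c_1}\qquad\text{and}\qquad\de\leq c\Theta^\g.
\]
Then $w\leq\fr12$, and hence $C\hat\Theta^\g=(1-\g)\omega\leq2(1-\g)w\leq c\Theta^\g$. This is false for large $C$. So $\dot\p<\chi$ for all $t\geq t_1$, which gives $(\dot\p/\e)^{1/p}\leq(1+c\de)(1+\omega)$ and therefore \eqref{speedest}.

It remains to choose $\de$. For $\g=0$ the constant $\de=1/(4c_1)$ is admissible by Lemma \ref{super}. This proves $\dot\p\leq c\e$, and thus $|D\p|\leq c\e$ by \eqref{gradspeed}. By \eqref{exponents}, a fixed large multiple of $\e^2$ is then admissible for every $\g$.
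\end{proof}

\begin{lemma}\label{decay}
For large $t$,
\[
|b_i|\leq\fr{c}{1-\g}\la\Theta^\g.
\]
\end{lemma}

\begin{proof}
Let $\psi=\fr{C}{1-\g}\La^{1-\g}\dot\p^\g$, with $C$ so large that $\mu<\psi$ at a fixed large time. The geometric mean is concave and homogeneous of degree one, so \eqref{Ldot} and Lemma \ref{super} give
\[
(\cL+V)\psi\geq(1-\g)\eta\la(1+\la A)\psi.
\]
If $\psi$ touches $\mu$ later, then \eqref{Lmu2}, Lemma \ref{bounded} and \eqref{gradspeed} imply $C\la^{1-\g}\dot\p^\g\leq c(\la\dot\p^2+\dot\p)$. Since $\dot\p\leq c\la^{-p}$ and $\g\leq p(2-\g)$, this means
\[
C\leq c\big(\la^\g\dot\p^{2-\g}+(\dot\p/\la)^{1-\g}\big)\leq c.
\]
For larger $C$ we therefore have $\mu<\psi\leq\fr{c}{1-\g}\la\Theta^\g$. On the other hand, \eqref{F}, \eqref{ratio} and \eqref{speedest} give
\[
\fr{1}{n\la}\sum b_k\geq\Big(\fr{\e}{\dot\p}\Big)^{1/p}-1\geq-\fr{c}{1-\g}\Theta^\g.
\]
The claim follows from $b_1\geq\sum b_k-(n-1)\mu$.
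\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
By \eqref{kappa},
\begin{equation}\label{final}
\Big|\fr{\vt}{\vt'}\ka_i-1\Big|\leq|D\p|^2+\fr{|b_i|}{\la}.
\end{equation}
Under \eqref{gap}, Lemmata \ref{speed} and \ref{decay} and \eqref{exponents} bound the right hand side by $\fr{c}{1-\g}\Theta^\g$.

If $p<1$, the choice $\g=2p/(1+p)$ gives \eqref{umb}.

If $p=1$ and $\vt'$ is unbounded, then $\Theta=\la^{-2}$ and $\partial_t\log\la=q\la\dot\p\leq c$. Hence $\la^{2/t}\leq c$ for $t\geq1$. At time $t$ choose $\g=1-1/t$. This bounds \eqref{final} by $ct\la^{-2}$, as claimed.

Finally let $p=1$ and let $\vt'$ be bounded. By \eqref{q}, Proposition \ref{C2} applies on $[0,\infty)$. So all $A_k$ and $\dot\p=v^2/\tF$ have positive lower bounds. The numbers $K(e_k,D\p)$ are non-negative. Their sum is $\Rc_\s(D\p,D\p)$, because $\sum e_k\otimes e_k=\s^{-1}-v^{-2}D\p\otimes D\p$. Thus \eqref{Lgrad} and (B) give
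\[
\dot\p\,\cL|D\p|^2\leq-c^{-1}|D\p|^2,
\]
and $D\p$ decays exponentially. By interpolation with the $C^\theta$-bound of Proposition \ref{C2}, so does $D^2\p$. Since $\vt'$ lies between positive constants, \eqref{final} implies \eqref{umb}.
\end{proof}

\end{document}
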